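\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ns}{\mathcal{S}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{soc}

\title{Algebraic Wasserstein distances for arbitrary contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agerberg, Guidolin, Ren and Scolamiero proved that the $p$-norm of the bar lifetimes of a persistence module defines a noise system when lifetimes are measured by a regular contour that is an action. They left open whether the action hypothesis can be removed. We show that it cannot, and we find its exact replacement: an arbitrary contour gives a noise system for all $p$ if and only if its lifetime function is submodular, and then every symmetric norm gives one. In general, the admissible exponents form an interval $[p_0,\infty]$, and every $p_0\in[1,\infty]$ occurs. Two statements hold for all contours. The norm raised to the power $p/(p+1)$ defines a noise system, and this power is optimal. Also, the lifetime function is within a factor of $3$ of a submodular one. We further determine exactly when bar-to-bar monomorphisms minimize the norm of the cokernel, and we prove that the stable rank of every noise system is computed by deleting bars.
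\end{abstract}

\tableofcontents

\section{Introduction}

Comparing persistence modules algebraically requires a way to measure the kernel and cokernel of a morphism. Noise systems \cite{SCL17}, or equivalently amplitudes \cite{GNOW21}, are measurements that are monotone and subadditive on short exact sequences. They yield pseudometrics and stable invariants. Two constructions are basic. One takes the longest lifetime of a bar with respect to a contour \cite{GC17,CR20}; see \cite{GNOW21,ACK26} for classifications of measurements of this kind. The other takes the $p$-norm of the bar lengths \cite{ST20}, and gives the algebraic Wasserstein distance. This article is about when the two can be combined.

\paragraph{Noise systems from contours.}
The $(p,C)$-norm of a module is the $p$-norm of the lifetimes $\ell(a,b)$ of its bars with respect to a contour $C$. Agerberg, Guidolin, Ren and Scolamiero proved that it defines a noise system if $C$ is a regular action \cite[Thm.~4.16]{AGRS23}. Under this hypothesis, lifetime is ordinary length after a change of parameter. They left open the case of contours that are not actions \cite[Rem.~4.18]{AGRS23}, and we know of no later work that treats it for finite $p$.

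We prove that a contour, regular or not, gives a noise system for all $p$ if and only if
\begin{equation}\label{eq:sub}
\ell(a,d)+\ell(b,c)\le \ell(a,c)+\ell(b,d)\qquad\text{for all } a\le b\le c\le d .
\end{equation}
Any symmetric norm can then replace the $p$-norm (Theorem~\ref{thm:main}). Among regular contours, actions are the case of equality in \eqref{eq:sub}. The new cases include the parabolic contour $a+\varepsilon^2$ of \cite{CR20}. For concave functions of bar length, the result is an analogue of the matrix inequalities of Rotfel'd type \cite{BU07}.

Every contour has a critical exponent, such that the $(p,C)$-norm gives a noise system exactly when $p$ is at least this exponent. The same threshold decides whether the associated Wasserstein distance satisfies the triangle inequality (Theorem~\ref{thm:metric}). Regular contours realize every critical exponent in $[1,\infty]$ (Propositions~\ref{prop:allp} and~\ref{prop:sharp}). In particular, there is one regular contour for which the question of \cite{AGRS23} has a negative answer at every finite $p$.

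\paragraph{Results for all contours.}
For every contour and every exact sequence $0\to X\to Y\to Z\to0$ we prove
\[
\|Y\|_{p,C}^{p/(p+1)}\le\|X\|_{p,C}^{p/(p+1)}+\|Z\|_{p,C}^{p/(p+1)},
\]
and no larger power works (Theorem~\ref{thm:power} and Proposition~\ref{prop:sharp}). The proof uses a Weyl inequality for lifetimes, which extends a bar counting inequality of \cite{BPP22}.

One can also keep the power $1$ and adjust the lifetimes. Every $\ell$ admits a function $\tilde\ell$ satisfying \eqref{eq:sub} with $\ell\le\tilde\ell\le3\ell$ (Theorem~\ref{thm:sandwich}). So the Wasserstein distance of any contour is within a factor of $3$ of a pseudometric. The best constant for approximating $\ell$ lies in $[2,3]$, and we have not determined it.

\paragraph{Bar-to-bar morphisms.}
The proof in \cite{AGRS23} rests on the theorem that any monomorphism can be replaced by a bar-to-bar monomorphism without increasing the $p$-norm of the cokernel \cite[Thm.~3.14]{AGRS23}. It is shown there that the induced matching of \cite{BL15} is a minimizer. We prove by a dimension count that this matching minimizes the rank of every transition function of the cokernel (Theorem~\ref{thm:least}). We deduce that, for finite $p$, the bar-to-bar theorem holds for the $(p,C)$-norm if and only if $\ell^p$ satisfies the \emph{reverse} of \eqref{eq:sub} (Theorem~\ref{thm:btb}). For $p=1$ this forces a regular contour to be an action, which explains the hypothesis in \cite{AGRS23}.

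\paragraph{Stable ranks.}
Formulas for the stable rank are known for the longest lifetime \cite{CR20} and for the $(p,C)$-norms of regular actions \cite[Prop.~5.1]{AGRS23}. We show that for \emph{every} noise system, a closest module of prescribed smaller rank is obtained by deleting bars (Theorem~\ref{thm:lowrank}). For the noise systems constructed here, computing the stable rank then reduces to sorting.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mono} treats submodules, cokernels and kernels. The results on noise systems and pseudometrics are in Section~\ref{sec:noise}, and those on stable ranks are in Section~\ref{sec:rank}. Section~\ref{sec:examples} gives examples and proves the optimality statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Persistence modules}

Fix a field $K$. For $0\le a<b\le\infty$, the \textbf{bar} $K(a,b)$ is the interval module supported on $[a,b)$. We set $K(a,a)=0$. A \textbf{module} is a tame persistence module indexed by $[0,\infty)$, that is, a functor isomorphic to a finite direct sum of bars. Modules form an abelian category, and submodules are taken in this category. The number of bars of $X$ is $\rank X$, which is also the least number of generators of $X$. For $s\le t$, we write $r_X(s,t)$ for the rank of the transition function $X_{s\le t}$.

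We use the following result of Bauer and Lesnick \cite[Thm.~4.2]{BL15}. Order the bars with a common end-point, or with a common start-point, by inclusion. If there is a monomorphism $Z\hookrightarrow X$, then the $i$th largest bar of $Z$ with end-point $b$ is contained in the $i$th largest bar of $X$ with end-point $b$. If there is an epimorphism $Z\twoheadrightarrow X$, then the $i$th largest bar of $X$ with start-point $a$ is contained in the $i$th largest bar of $Z$ with start-point $a$.

These matchings define the \textbf{canonical monomorphism} $f_\varphi\colon Z\hookrightarrow X$ and the \textbf{canonical epimorphism} $f_\psi\colon Z\twoheadrightarrow X$, respectively. Both are \textbf{bar-to-bar} \cite{AGRS23}: they are direct sums of morphisms whose domains and codomains are bars or zero.

\subsection{Contours and lifetime functions}

A \textbf{contour} is a function $C\colon[0,\infty)^2\to[0,\infty)$, nondecreasing in both variables, with $C(a,0)\ge a$ and $C(C(a,\varepsilon),\tau)\le C(a,\varepsilon+\tau)$. It is an \textbf{action} if both inequalities are equalities. It is \textbf{regular} if each $C(-,\varepsilon)$ is injective and each $C(a,-)$ is a bijection onto $[a,\infty)$.

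\begin{defn}
A \textbf{lifetime function} assigns a value $\ell(a,b)\in[0,\infty]$ to every $0\le a\le b\le\infty$, so that:
\begin{enumerate}
\item $\ell(a,a)=0$, and $\ell$ is \textbf{monotone} under inclusion of the intervals $[a,b)$;
\item $\ell(a,c)\le\ell(a,b)+\ell(b,c)$ for $a\le b\le c$;
\item $\ell(a,b)\to\infty$ as $b\to\infty$, for every finite $a$.
\end{enumerate}
\end{defn}

Every contour has the lifetime function
\[
\ell_C(a,b)=\inf\{\varepsilon\mid C(a,\varepsilon)\ge b\}\qquad(a<\infty),
\]
where $\inf\varnothing=\infty$. The first two conditions follow from the contour axioms, and the third holds because $C$ takes finite values. For regular $C$, this is the lifetime function used in \cite{AGRS23}.

A function of intervals is \textbf{submodular} if it satisfies \eqref{eq:sub} for all finite $a\le b\le c\le d$, and \textbf{supermodular} if it satisfies the reverse inequality. Unless stated otherwise, $\ell$ is an arbitrary lifetime function.

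\subsection{Norms of persistence modules}

Let $\lambda(X)=(\lambda_1(X),\lambda_2(X),\dots)$ list the lifetimes of the bars of $X$ in nonincreasing order, followed by zeros. The Bauer--Lesnick matchings show that, if $X$ is a subquotient of $Y$, then
\begin{equation}\label{eq:monotone}
\rank X\le\rank Y\qquad\text{and}\qquad\lambda_i(X)\le\lambda_i(Y)\ \text{ for all } i.
\end{equation}

A \textbf{symmetric norm} $\Phi$ is a norm on finitely supported real sequences that is invariant under permutations and sign changes. We give it the value $\infty$ on sequences with an infinite entry. We recall Ky Fan's dominance theorem \cite[Ch.~IV]{Bha97}: if $x,y$ are nonnegative and nonincreasing, and $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for all $k$, then $\Phi(x)\le\Phi(y)$.

We put $\|X\|_{\Phi,\ell}=\Phi(\lambda(X))$, and write $\|X\|_{p,\ell}$ when $\Phi$ is the $p$-norm, $p\in[1,\infty]$. The \textbf{$(p,C)$-norm} is $\|X\|_{p,C}=\|X\|_{p,\ell_C}$.

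\subsection{Noise systems, pseudometrics and stable ranks}

A \textbf{noise system} is an increasing family $\ns=\{\ns_\varepsilon\}_{\varepsilon\ge0}$ of classes of modules, each containing $0$ and closed under subquotients, such that extensions of a module in $\ns_\tau$ by a module in $\ns_\varepsilon$ lie in $\ns_{\varepsilon+\tau}$.

Let $\ns^{\Phi,\ell}_\varepsilon=\{X\mid\|X\|_{\Phi,\ell}\le\varepsilon\}$, and define $\ns^{p,\ell}$ likewise. We call a function $N$ on modules \textbf{subadditive} if $N(Y)\le N(X)+N(Z)$ for every exact sequence
\begin{equation}\label{eq:ses}
0\to X\to Y\to Z\to0 .
\end{equation}
By \eqref{eq:monotone}, $\ns^{\Phi,\ell}$ is a noise system if and only if $\|\cdot\|_{\Phi,\ell}$ is subadditive.

Let $\ns$ be any increasing family, and let $q\in[1,\infty]$. Define $d^q_\ns(X,Y)$ as the infimum of $\|(\varepsilon_1,\dots,\varepsilon_4)\|_q$ over all spans $X\xleftarrow{f}W\xrightarrow{g}Y$ with
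\[
\ker f\in\ns_{\varepsilon_1},\quad\coker f\in\ns_{\varepsilon_2},\quad\ker g\in\ns_{\varepsilon_3},\quad\coker g\in\ns_{\varepsilon_4}.
\]
If $\ns$ is a noise system, $d^q_\ns$ is an extended pseudometric \cite[Prop.~4.5]{AGRS23}. The \textbf{stable rank} of $X$ for a pseudometric $d$ is
\[
\widehat{\rank}_d(X)(t)=\min\{\rank Y\mid d(X,Y)\le t\}.
\]
It is $1$-Lipschitz from $d$ to the interleaving distance between functions \cite{SCL17}.

\section{Monomorphisms, epimorphisms, and rank functions}\label{sec:mono}

In this section we compare modules through their rank functions. After two lemmas on submodules, we show that the canonical morphisms have the least cokernels and kernels. We then determine the range of validity of the bar-to-bar theorem.

\subsection{Two lemmas on submodules}

Given a barcode decomposition $X=\bigoplus_{i=1}^nX_i$ and $I\subseteq\{1,\dots,n\}$, write $X_I=\bigoplus_{i\in I}X_i$. The first lemma is a form of the Steinitz exchange lemma.

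\begin{lem}\label{lem:exchange}
If $G\subseteq X$ is a submodule and $\rank G\le r\le n$, then there is a set $I$ with $|I|=n-r$ and $X_I\cap G=0$.
\end{lem}
\begin{proof}
For a module $W$, put
\[
\soc W=\bigoplus_{b\in(0,\infty]}\ \varinjlim_{t<b}\ker W_{t\le b},
\]
with the convention $W_\infty=0$. This functor is left exact and sends each bar to a one-dimensional space. Hence it preserves intersections of submodules, and $\dim\soc W=\rank W$. Among the $n$ independent lines $\soc X_i$ we can choose $n-r$ whose span meets $\soc G$ trivially. Then $\soc(X_I\cap G)=0$, so $X_I\cap G=0$.
\end{proof}

The second lemma supplies the exact sequences for our examples.

\begin{lem}\label{lem:nested}
Let $0\le a_1\le\dots\le a_m\le t\le b_m\le\dots\le b_1<\infty$, and put $b_{m+1}=t$. There is an exact sequence
\[
0\to K(t,b_1)\to\bigoplus_{i=1}^mK(a_i,b_i)\to\bigoplus_{i=1}^mK(a_i,b_{i+1})\to0 .
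\]
\end{lem}
\begin{proof}
Present the middle term by generators $y_i$ of degree $a_i$, with relations $y_i=0$ in degree $b_i$. The element $y_1+\dots+y_m$ of degree $t$ generates a copy of $K(t,b_1)$. Change generators to $z_i=y_1+\dots+y_i$, of degree $a_i$, and put $z_0=0$. The quotient has the relations $z_m=0$ in degree $t$ and $z_i=z_{i-1}$ in degree $b_i$. By descending induction on $i$, these are equivalent to the relations $z_i=0$ in degree $b_{i+1}$, for $1\le i\le m$.
\end{proof}

\subsection{The least cokernel and the least kernel}

Write $X\preceq Y$ if $\dim X_t=\dim Y_t$ for all $t$ and $r_X(s,t)\le r_Y(s,t)$ for all $s\le t$. This is the degeneration order of \cite{AD80}.

\begin{thm}\label{thm:least}
Every monomorphism $f\colon Z\hookrightarrow X$ satisfies $\coker f_\varphi\preceq\coker f$. Every epimorphism $f\colon Z\twoheadrightarrow X$ satisfies $\ker f_\psi\preceq\ker f$.
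\end{thm}
\begin{proof}
The pointwise dimensions do not depend on $f$. Fix $s\le t$. We use the following fact: if $V,W$ are subspaces of a filtered vector space, each graded piece of $V\cap W$ embeds in the corresponding pieces of $V$ and of $W$.

Let $f$ be a monomorphism, and put $V=\im X_{s\le t}$ and $W=f_t(Z_t)$. Then
\[
r_{\coker f}(s,t)=\dim V-\dim(V\cap W).
\]
Filter $X_t$ by the subspaces $\ker X_{t\le b}$, for $b\in(t,\infty]$, where $X_\infty=0$. The graded piece of $V$ at $b$ has dimension $x_b$, the number of bars of $X$ with end-point $b$ and start-point at most $s$. Since $f$ is injective, the piece of $W$ has dimension $z_b$, the number of bars of $Z$ with end-point $b$ and start-point at most $t$. Thus
\[
\dim(V\cap W)\le\sum_{b>t}\min(x_b,z_b).
\]
For $f_\varphi$, the spaces $V$ and $W$ are spanned by the $x_b$ largest and the $z_b$ largest bars of $X$ with end-point $b$, for each $b>t$. So equality holds for $f_\varphi$.

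Let $f$ be an epimorphism, and put $V=\ker Z_{s\le t}$ and $W=\ker f_s$. Then $r_{\ker f}(s,t)=\dim W-\dim(V\cap W)$. Filter $Z_s$ by $F_a=\im Z_{a\le s}$, for $a\le s$. Since $f_s$ maps $F_a$ onto $\im X_{a\le s}$, we have $\dim(W\cap F_a)=r_Z(a,s)-r_X(a,s)$. The graded dimensions of $V$ and $W$ are therefore independent of $f$, and they bound $\dim(V\cap W)$ as before. For $f_\psi$, consider the bars of $Z$ that start at $a$ and contain $s$, in increasing order. Each of $V$ and $W$ uses an initial segment of them, so the bound is attained.
\end{proof}

\subsection{The range of the bar-to-bar theorem}

For a function $g$ of intervals, let $g(X)$ be the sum of its values on the bars of $X$.

\begin{lem}\label{lem:compare}
Let $g=\ell^p$ with $p<\infty$. Suppose that $X\preceq Y$ and $g(Y)<\infty$. If $g$ is supermodular, then $g(X)\le g(Y)$. If $g$ is submodular, then $g(X)\ge g(Y)$.
\end{lem}
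\begin{proof}
All bars of $Y$, and hence of $X$, are finite. Let $t_0<\dots<t_n$ be their start- and end-points. Consider the pairs $k\le l$ with $r_Y(t_k,t_l)>0$. For these $g(t_k,t_{l+1})$ is finite, so we can define $\gamma_{kk}=g(t_k,t_{k+1})$ and
\[
\gamma_{kl}=g(t_k,t_{l+1})+g(t_{k+1},t_l)-g(t_k,t_l)-g(t_{k+1},t_{l+1})\qquad(k<l).
\]
For any bar $K(t_i,t_j)$ of $X$ or $Y$, telescoping gives $g(t_i,t_j)=\sum_{i\le k\le l<j}\gamma_{kl}$. Summing over bars,
\[
g(Y)-g(X)=\sum\gamma_{kl}\bigl(r_Y(t_k,t_l)-r_X(t_k,t_l)\bigr).
\]
The terms with $k=l$ vanish. For $k<l$, we have $\gamma_{kl}\ge0$ in the supermodular case and $\gamma_{kl}\le0$ in the submodular case.
\end{proof}

\begin{thm}\label{thm:btb}
For $p\in[1,\infty)$, the following are equivalent.
\begin{enumerate}
\item The function $\ell^p$ is supermodular.
\item For every monomorphism $f\colon Z\hookrightarrow X$, some bar-to-bar monomorphism $f_b\colon Z\hookrightarrow X$ satisfies $\|\coker f_b\|_{p,\ell}\le\|\coker f\|_{p,\ell}$.
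\end{enumerate}
When they hold, one can take $f_b=f_\varphi$, and $f_\psi$ minimizes the norm of the kernel among epimorphisms. For $p=\infty$, the morphisms $f_\varphi$ and $f_\psi$ are minimizers for every $\ell$.
\end{thm}
\begin{proof}
Under (1), the claims follow from Theorem~\ref{thm:least} and Lemma~\ref{lem:compare}. For $p=\infty$, note that $X\preceq Y$ implies that every bar of $X$ is contained in a bar of $Y$.

Assume (2). Supermodularity is trivial when $a=b$ or $c=d$, so take $a<b\le c<d<e<\infty$. Lemma~\ref{lem:nested} gives a monomorphism $K(c,e)\hookrightarrow K(a,e)\oplus K(b,d)$ with cokernel $K(a,d)\oplus K(b,c)$. A bar-to-bar monomorphism between these modules must send $K(c,e)$ into the bar with end-point $e$, so its cokernel is $K(a,c)\oplus K(b,d)$. Comparing norms gives (1).
\end{proof}

\begin{rmk}
A supermodular lifetime function is additive, as one sees by taking $b=c$. For a regular contour, additivity of $\ell_C$ is equivalent to $C$ being an action. So the bar-to-bar theorem for the $(1,C)$-norm characterizes actions among regular contours.
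\end{rmk}

\section{Noise systems and pseudometrics from contours}\label{sec:noise}

We first prove an inequality that holds for all lifetime functions. We then characterize subadditivity and relate it to the triangle inequality. Finally, we approximate any lifetime function by a submodular one.

\subsection{An inequality for all contours}

For ordinary length, the next lemma contains the inequality $N_{2\delta}(Y)\le N_\delta(X)+N_\delta(Z)$ of \cite{BPP22}, where $N_\delta$ counts the bars longer than $\delta$.

\begin{lem}[Weyl inequality]\label{lem:weyl}
For every exact sequence \eqref{eq:ses} and all $i,j\ge0$,
\[
\lambda_{i+j+1}(Y)\le\lambda_{i+1}(X)+\lambda_{j+1}(Z).
\]
\end{lem}
\begin{proof}
First let $i=j=0$. A summand $K(a,b)$ of $Y$ meets $X$ in $K(t,b)$ for some $t\in[a,b]$, and its image in $Z$ is $K(a,t)$. By \eqref{eq:monotone},
\[
\ell(a,b)\le\ell(t,b)+\ell(a,t)\le\lambda_1(X)+\lambda_1(Z).
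\]

In general, write $X=X'\oplus X''$, where $X'$ consists of the $i$ bars of largest lifetime, or of all bars if there are fewer. Write $Z=Z'\oplus Z''$ in the same way, with $j$ bars. Let $G\subseteq Y$ be generated by $X'$ and by lifts of the generators of $Z'$. Then $\rank G\le i+j$, and $Y/G$ is an extension of $Z''$ by a quotient of $X''$. By the first case,
\[
\lambda_1(Y/G)\le\lambda_{i+1}(X)+\lambda_{j+1}(Z).
\]
We may assume $\rank Y>i+j$. Let $Y'$ be the sum of the $i+j+1$ bars of $Y$ of largest lifetime. By Lemma~\ref{lem:exchange}, applied to $G\cap Y'\subseteq Y'$, one of these bars embeds in $Y/G$. Hence $\lambda_{i+j+1}(Y)\le\lambda_1(Y/G)$.
\end{proof}

In particular, $\|\cdot\|_{\infty,\ell}$ is always subadditive, as is known for contours \cite{GC17}. For finite $p$ we use a dilation argument familiar from approximation spaces \cite{PS72}.

\begin{thm}\label{thm:power}
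Let $p\in[1,\infty)$ and $\theta=p/(p+1)$. For every lifetime function $\ell$, the function $\|\cdot\|_{p,\ell}^{\theta}$ is subadditive. Its sublevel sets therefore form a noise system.
\end{thm}
\begin{proof}
Consider \eqref{eq:ses}, with $A=\|X\|_{p,\ell}$ and $B=\|Z\|_{p,\ell}$ finite. For $u\ge0$, put $x(u)=\lambda_{\lfloor u\rfloor+1}(X)$, and define $y,z$ likewise. Since $\lfloor su\rfloor+\lfloor(1-s)u\rfloor\le\lfloor u\rfloor$, Lemma~\ref{lem:weyl} gives
\[
y(u)\le x(su)+z((1-s)u)\qquad(0<s<1).
\]
Taking norms in $L^p[0,\infty)$, we get $\|Y\|_{p,\ell}\le s^{-1/p}A+(1-s)^{-1/p}B$. If $A,B>0$, the choice $s=A^\theta/(A^\theta+B^\theta)$ makes the right-hand side equal to $(A^\theta+B^\theta)^{1/\theta}$. Otherwise, let $s$ tend to $0$ or $1$.
\end{proof}

\subsection{Submodularity and the critical exponent}

Subadditivity for one exponent implies subadditivity for many other norms.

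\begin{prop}\label{prop:transfer}
Suppose that $\|\cdot\|_{p,\ell}$ is subadditive for some $p<\infty$. Then $X\mapsto\Phi(\lambda(X)^p)^{1/p}$ is subadditive for every symmetric norm $\Phi$, where the power is taken entrywise.
\end{prop}
\begin{proof}
Consider \eqref{eq:ses}, and put $x=\lambda(X)$, $y=\lambda(Y)$, $z=\lambda(Z)$. We may assume that $x$ and $z$ have finite entries. Let $Y'$ be the sum of the $k$ bars of $Y$ of largest lifetime, or $Y$ itself if $k>\rank Y$. The modules $X\cap Y'$ and $Y'/(X\cap Y')$ have rank at most $k$, and they embed in $X$ and $Z$. Subadditivity and \eqref{eq:monotone} give
\[
\Bigl(\sum_{i\le k}y_i^p\Bigr)^{1/p}\le\Bigl(\sum_{i\le k}x_i^p\Bigr)^{1/p}+\Bigl(\sum_{i\le k}z_i^p\Bigr)^{1/p}.
\]
For $A,B\ge0$ we have
\begin{equation}\label{eq:inf}
(A+B)^p=\inf_{0<s<1}\bigl(s^{1-p}A^p+(1-s)^{1-p}B^p\bigr).
\end{equation}
Thus, for each $s$, the partial sums of $y^p$ are at most those of the nonincreasing sequence $s^{1-p}x^p+(1-s)^{1-p}z^p$. By Ky Fan's theorem,
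\[
\Phi(y^p)\le s^{1-p}\Phi(x^p)+(1-s)^{1-p}\Phi(z^p).
\]
Take the infimum over $s$ and use \eqref{eq:inf} again.
\end{proof}

We now prove the main result of this section.

\begin{thm}\label{thm:main}
For every lifetime function $\ell$ there is a \textbf{critical exponent} $p(\ell)\in[1,\infty]$ such that $\ns^{p,\ell}$ is a noise system if and only if $p\ge p(\ell)$. Moreover, the following are equivalent.
\begin{enumerate}
\item The function $\ell$ is submodular.
\item The family $\ns^{1,\ell}$ is a noise system, that is, $p(\ell)=1$.
\item The family $\ns^{\Phi,\ell}$ is a noise system for every symmetric norm $\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the set of $p$ for which $\|\cdot\|_{p,\ell}$ is subadditive. It contains $\infty$ by Lemma~\ref{lem:weyl}. It is closed, because the norm of a fixed module is continuous in $p$. If it contains $p$, then it contains every $p'>p$, by Proposition~\ref{prop:transfer} for the $(p'/p)$-norm. This proves the first claim. The same proposition shows that (2) and (3) are equivalent.

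Assume (1), and consider \eqref{eq:ses} with $\|X\|_{1,\ell}$ and $\|Z\|_{1,\ell}$ finite. Then $\|Y\|_{1,\ell}$ is finite by Lemma~\ref{lem:weyl}. The space $\im Y_{s\le t}$ maps onto $\im Z_{s\le t}$, and the kernel of this map contains $\im X_{s\le t}$. Hence $X\oplus Z\preceq Y$, and Lemma~\ref{lem:compare} gives (2).

Assume (2). For finite $a\le b\le c\le d$, Lemma~\ref{lem:nested} gives an exact sequence
\begin{equation}\label{eq:four}
0\to K(b,d)\to K(a,d)\oplus K(b,c)\to K(a,c)\to0.
\end{equation}
Subadditivity of $\|\cdot\|_{1,\ell}$ on this sequence is \eqref{eq:sub}.
\end{proof}

The argument of \cite[Lem.~4.15]{AGRS23}, combined with Theorem~\ref{thm:btb}, gives a different sufficient condition.

\begin{prop}\label{prop:super}
If $p<\infty$ and $\ell^p$ is supermodular, then $p(\ell)\le p$.
\end{prop}
\begin{proof}
Given \eqref{eq:ses}, let $f_\varphi\colon X\hookrightarrow Y$ be canonical. By Theorem~\ref{thm:btb}, $\|\coker f_\varphi\|_{p,\ell}\le\|Z\|_{p,\ell}$. The morphism $f_\varphi$ cuts each bar $K(a,b)$ of $Y$ into a bar $K(t,b)$ of $X$ and a bar $K(a,t)$ of the cokernel, either possibly zero. Now use $\ell(a,b)\le\ell(t,b)+\ell(a,t)$ and Minkowski's inequality.
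\end{proof}

\subsection{The triangle inequality}

A span distance might be a pseudometric even though the underlying family is not a noise system. We show that this does not happen here.

\begin{thm}\label{thm:metric}
Let $p,q\in[1,\infty]$, $\theta\in(0,1]$ and $d=d^q_{\ns^{p,\ell}}$. Then $d^\theta$ is a pseudometric if and only if $\|\cdot\|_{p,\ell}^\theta$ is subadditive. In particular, $d$ is a pseudometric if and only if $p\ge p(\ell)$, and $d^{p/(p+1)}$ is a pseudometric for every finite $p$.
\end{thm}
\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_{p,\ell}$. If $\|\cdot\|^\theta$ is subadditive, let $\ns$ be the noise system of its sublevel sets. Then $d^\theta=d^{q/\theta}_\ns$ is a pseudometric.

Conversely, let $d^\theta$ be a pseudometric, and consider \eqref{eq:ses} with $\|X\|$ and $\|Z\|$ finite. By Lemma~\ref{lem:weyl}, $\|Y\|$ is finite. We may assume $Y=\bigoplus_{i=1}^mK(a_i,b_i)$, with $m\ge1$ and $\infty>b_1\ge\dots\ge b_m$. Choose finite numbers $b_1=e_{m+1}<e_m<\dots<e_1$ with $\ell(e_{i+1},e_i)\ge\|Y\|$ for all $i$. Put
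\[
A=\bigoplus_{i=1}^mK(b_i,e_i)\ \subseteq\ P=\bigoplus_{i=1}^mK(a_i,e_i),
\]
so that $P/A=Y$. Let $B\subseteq P$ be the preimage of $X$. The inclusions give $d(A,B)\le\|X\|$ and $d(B,P)\le\|Z\|$. It remains to prove $d(A,P)\ge\|Y\|$.

Take a span $A\xleftarrow{f}W\xrightarrow{g}P$. If $g(W)\subseteq A$, then $\coker g$ maps onto $Y$, so $\|\coker g\|\ge\|Y\|$.

Otherwise, there are $j$, $t<b_j$ and $w\in W_t$ such that the $j$th component of $g(w)$ is nonzero. Then $w$ stays nonzero throughout $[t,e_j)$. On the other hand, $A_t$ involves only summands with $i>j$, and these vanish from $e_{j+1}$ on. So the image of $w$ in degree $e_{j+1}$ lies in $\ker f$. It generates a bar containing $[e_{j+1},e_j)$, and thus $\|\ker f\|\ge\|Y\|$.
\end{proof}

\subsection{Approximation by submodular lifetime functions}

We begin with a finite statement. An \textbf{interval} of a finite totally ordered set $E$ is a possibly empty set of consecutive elements. For $\mu\colon E\to[0,\infty)$, write $\mu(I)=\sum_{e\in I}\mu(e)$.

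\begin{lem}\label{lem:finite}
Let $w$ be a real-valued monotone function on the intervals of $E$, with $w(\varnothing)=0$. Suppose that $w(I\cup J)\le w(I)+w(J)$ whenever $I$, $J$ and $I\cup J$ are intervals. Then there is a monotone function $v$ with $w\le v\le3w$ such that, for all such $I$ and $J$,
\[
v(I\cup J)+v(I\cap J)\le v(I)+v(J).
\]
\end{lem}
\begin{proof}
Call $\mu\colon E\to[0,\infty)$ \emph{$c$-admissible} if $\mu(I)\ge w(I)-c$ for every interval $I$. Let $0=c_0<\dots<c_r$ be the values of $w$. The function $\mu_{-1}(e)=w(\{e\})$ is $0$-admissible. For $j=0,\dots,r$, choose a $c_j$-admissible function $\mu_j\le\mu_{j-1}$ with $\mu_j(E)$ as small as possible. We claim that
\begin{equation}\label{eq:thin}
\mu_j(J)\le2c_j\qquad\text{whenever } w(J)\le c_j.
\end{equation}

Write $\mu=\mu_j$ and $c=c_j$, and suppose that $w(J)\le c$ and $\mu(J)>2c$. Let $J_{\le e}$ and $J_{\ge e}$ denote the parts of $J$ up to $e$ and from $e$ on. Take the first $e\in J$ with $\mu(J_{\le e})>c$. Then $\mu(e)>0$ and $\mu(J_{\ge e})>c$. Since $\mu(e)$ cannot be decreased, some interval $I\ni e$ satisfies $\mu(I)=w(I)-c$.

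As $\mu(I)>0$, we have $w(I)>c$, so $I\not\subseteq J$. Thus $I\setminus J$ has $k\in\{1,2\}$ components $I_1,\dots,I_k$. If $k=1$, then $I\cap J$ contains $J_{\le e}$ or $J_{\ge e}$. If $k=2$, then $I\cap J=J$. In both cases $\mu(I\cap J)>kc$, and so
\[
\mu(I)>kc+\sum_{i=1}^k\bigl(w(I_i)-c\bigr)\ge w(I)-w(I\cap J)\ge w(I)-c.
\]
This contradiction proves \eqref{eq:thin}.

Define
\[
v(I)=\min_{0\le j\le r}\bigl(c_j+\mu_j(I)\bigr).
\]
This function is monotone, and $v\ge w$ by admissibility. Taking $c_j=w(I)$ in \eqref{eq:thin} gives $v\le3w$. Finally, suppose that the minima for $I$ and $J$ are attained at $i$ and $j$, with $i\le j$. Since $\mu_j\le\mu_i$,
\[
v(I\cup J)+v(I\cap J)\le c_j+\mu_j(J)+\mu_j(I\setminus J)+c_i+\mu_i(I\cap J)\le v(J)+v(I).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:sandwich}
For every lifetime function $\ell$ there is a submodular lifetime function $\tilde\ell$ with $\ell\le\tilde\ell\le3\ell$. Consequently, for every symmetric norm $\Phi$ and every $q\in[1,\infty]$, the family $\ns^{\Phi,\tilde\ell}$ is a noise system and
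\[
d^q_{\ns^{\Phi,\ell}}\le d^q_{\ns^{\Phi,\tilde\ell}}\le3\,d^q_{\ns^{\Phi,\ell}}.
\]
Moreover, every filtration $0=Y_0\subseteq\dots\subseteq Y_n=Y$ satisfies
\[
\|Y\|_{\Phi,\ell}\le3\sum_{i=1}^n\|Y_i/Y_{i-1}\|_{\Phi,\ell}.
\]
\end{thm}
\begin{proof}
The space of $[0,\infty]$-valued functions on bounded intervals $[a,b)$ is compact in the product topology. Fix a finite set $F\subset[0,\infty)$ and $M>0$. Consider the functions that, on intervals with both endpoints in $F$, are monotone, submodular, and between $\min(\ell,M)$ and $3\ell$. They form a closed set. It is nonempty by Lemma~\ref{lem:finite}, applied to $w=\min(\ell,M)$ with $E$ the set of gaps between consecutive points of $F$.

These closed sets shrink as $F$ and $M$ grow, so they have a common element $\tilde\ell$. Extend it by $\infty$ on unbounded intervals, and put $\tilde\ell(\infty,\infty)=0$. The result is a submodular lifetime function with $\ell\le\tilde\ell\le3\ell$. Hence $\|\cdot\|_{\Phi,\ell}\le\|\cdot\|_{\Phi,\tilde\ell}\le3\|\cdot\|_{\Phi,\ell}$, and the other claims follow from Theorem~\ref{thm:main}.
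\end{proof}

\begin{rmk}
When $\ell(a,b)$ is a continuous function of $b-a$, Stechkin's lemma on least concave majorants gives the constant $2$ \cite[Ch.~2, \S6]{DL93}. Theorem~\ref{thm:sandwich} is a version of that lemma without translation invariance. A related bi-Lipschitz normalization, for metrics on bounded turning circles, is due to Herron and Meyer \cite{HM12}.
\end{rmk}

\section{Stable ranks for arbitrary noise systems}\label{sec:rank}

In this section we extend the low-rank approximation results of \cite[Sect.~4.5]{AGRS23} to all noise systems. We keep the notation $X_I$ of Lemma~\ref{lem:exchange}, and put $\alpha_\ns(W)=\inf\{\varepsilon\mid W\in\ns_\varepsilon\}$.

\begin{thm}\label{thm:lowrank}
Let $\ns$ be a noise system, let $q\in[1,\infty]$, and put $d=d^q_\ns$. For any barcode decomposition $X=\bigoplus_{i=1}^nX_i$ and any $0\le r\le n$,
\[
\min_{\rank Y\le r}d(X,Y)=\min_{|I|=n-r}d(X_I,0).
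\]
The left-hand minimum is attained by deleting the bars in a minimizing set $I$. Consequently,
\[
\widehat{\rank}_d(X)(t)=n-\max\{|I|\mid d(X_I,0)\le t\}.
\]
For $q=1$ we have $d(X_I,0)=\alpha_\ns(X_I)$.
\end{thm}
\begin{proof}
Let $I^c$ be the complement of $I$. Adding the identity of $X_{I^c}$ to a span between $X_I$ and $0$ gives $d(X,X_{I^c})\le d(X_I,0)$.

Conversely, take a span $X\xleftarrow{f}W\xrightarrow{g}Y$ with $\rank Y\le r$, $\coker f\in\ns_\varepsilon$ and $\ker g\in\ns_\tau$. Lift generators of $\im g$ to obtain a submodule $G\subseteq W$ of rank at most $r$, with $W=G+\ker g$. By Lemma~\ref{lem:exchange}, there is a set $I$ with $|I|=n-r$ and $X_I\cap f(G)=0$. Put $U=X_I\cap f(W)$.

Then $X_I/U$ embeds in $\coker f$. Also, $U$ embeds in $f(W)/f(G)$, which is a quotient of $\ker g$. So $X_I/U\in\ns_\varepsilon$ and $U\in\ns_\tau$, and the span $X_I\hookleftarrow U\to0$ shows that $d(X_I,0)\le\|(\varepsilon,\tau)\|_q$. This proves the two displayed formulas.

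The last claim is known \cite{GNOW21}. A span $X_I\xleftarrow{f}W\to0$ exhibits $X_I$ as an extension of $\coker f$ by a quotient of $W$, which gives one inequality. The span $X_I\leftarrow0\to0$ gives the other.
\end{proof}

\begin{coro}
Let $C$ be any contour and let $p\in[1,\infty)$. Take $\theta=p/(p+1)$, or take $\theta=1$ if $p\ge p(\ell_C)$. Let $\ns$ be the noise system of sublevel sets of $\|\cdot\|_{p,C}^\theta$, and put $d=d^1_\ns$. If the bars of $X$ have lifetimes $l_1\le\dots\le l_n$, then
\[
\widehat{\rank}_d(X)(t)=n-\max\bigl\{0\le j\le n\bigm|(l_1^p+\dots+l_j^p)^{\theta/p}\le t\bigr\}.
\]
Given the lifetimes, this function can be computed in $O(n\log n)$ operations.
\end{coro}
\begin{proof}
Among all sets of $j$ bars, the $j$ bars of least lifetime have the least norm. Apply Theorem~\ref{thm:lowrank}.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

We now give examples that delimit the preceding results. Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing, left-continuous, unbounded and subadditive, with $\omega(0)=0$. Then
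\[
C_\omega(a,\varepsilon)=a+\max\{L\mid\omega(L)\le\varepsilon\}
\]
is a contour with lifetime function $\omega(b-a)$. It is regular if $\omega$ is a bijection.

\subsection{Critical exponents}

\begin{ex}
If $\omega$ is concave, then $\omega(b-a)$ is submodular. So Theorem~\ref{thm:main} applies to the parabolic contour, for which $\omega(L)=\sqrt L$. More generally, $\omega\bigl(\int_a^bf\bigr)$ is a submodular lifetime function for every concave $\omega$ as above and every locally integrable density $f>0$ with infinite total mass. Finite sums of such functions are again submodular lifetime functions.
\end{ex}

\begin{prop}\label{prop:allp}
For $r\in[1,\infty)$, the regular contour $C(a,\varepsilon)=a+\min(\varepsilon,\varepsilon^r)$ has critical exponent $r$.
\end{prop}
\begin{proof}
This is $C_\omega$ for $\omega(L)=\max(L,L^{1/r})$, which is subadditive as a maximum of subadditive functions. Since $\omega^r$ is convex, $\ell_C^r$ is supermodular. Thus $p(\ell_C)\le r$ by Proposition~\ref{prop:super}.

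For $p<r$, use \eqref{eq:four} with $(a,b,c,d)=(0,1-\tau,1,2-\tau)$. The outer terms have norm $1$. The $p$th power of the norm of the middle term is $(2-\tau)^p+\tau^{p/r}$, which exceeds $2^p$ for small $\tau>0$.
\end{proof}

For the next two results we fix a family of exact sequences. Given $m\ge2$, apply Lemma~\ref{lem:nested} with
\[
t=m,\qquad a_i=m-(m-i)\Bigl(1-\frac1m\Bigr),\qquad b_i=m+\frac{m+1-i}{m}.
\]
This gives a sequence
\begin{equation}\label{eq:stair}
0\to X^{(m)}\to Y^{(m)}\to Z^{(m)}\to0.
\end{equation}
Here $X^{(m)}$ is one bar of length $1$. The bars of $Y^{(m)}$ have lengths $j+1/m$ for $0\le j<m$, and those of $Z^{(m)}$ have lengths $j$ for $1\le j<m$.

\begin{prop}\label{prop:sharp}
There is a regular contour $C$ such that $\|\cdot\|_{p,C}^\theta$ fails to be subadditive for every $p<\infty$ and every $\theta>p/(p+1)$. In particular, its critical exponent is $\infty$, and the power in Theorem~\ref{thm:power} is optimal.
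\end{prop}
\begin{proof}
Put $h(t)=2/(2+\log(1/t))$ on $(0,1]$, and $h(0)=0$. This is an increasing bijection of $[0,1]$. It is concave: with $u=2+\log(1/t)\ge2$, we have $h'(t)=2/(tu^2)$ and $(tu^2)'=u^2-2u\ge0$. Define
\[
\omega(L)=\lfloor L\rfloor+h(L-\lfloor L\rfloor).
\]
For $s,t\in[0,1]$, concavity gives $h(s+t)\le h(s)+h(t)$ if $s+t\le1$, and $1+h(s+t-1)\le h(s)+h(t)$ otherwise. So $\omega$ is a subadditive bijection, and $C=C_\omega$ is regular.

In \eqref{eq:stair} we have $\|X^{(m)}\|_{p,C}=1$. With $\eta=h(1/m)$,
\[
\|Y^{(m)}\|_{p,C}^p=\sum_{j=0}^{m-1}(j+\eta)^p,\qquad\|Z^{(m)}\|_{p,C}^p=\sum_{j=0}^{m-1}j^p.
\]
Both sums have order $m^{p+1}$. Their difference is at least $\eta\sum_{j=1}^{m-1}j^{p-1}$, which has order $m^p/\log m$. By the mean value theorem for $u\mapsto u^{\theta/p}$, there is $c=c(p,\theta)>0$ with
\[
\|Y^{(m)}\|_{p,C}^\theta-\|Z^{(m)}\|_{p,C}^\theta\ge c\,\frac{m^{\theta(p+1)/p-1}}{\log m}.
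\]
The right-hand side is unbounded if $\theta>p/(p+1)$.
\end{proof}

\subsection{Tests of bounded rank and the approximation constant}

For $p=1$, the sequences \eqref{eq:four} suffice to decide subadditivity. For $1<p<\infty$ we do not have a comparable criterion. The next result shows that testing sequences of bounded rank cannot provide one for general contours.

\begin{prop}
Let $1<p<\infty$ and $N\ge2$. There is a contour $C$ such that $\ns^{p,\ell_C}$ is not a noise system, although $\|Y\|_{p,C}\le\|X\|_{p,C}+\|Z\|_{p,C}$ for every exact sequence \eqref{eq:ses} with $\rank X+\rank Z\le N$.
\end{prop}
\begin{proof}
Let $p^*=p/(p-1)$ and $\delta=1/(p^*N^2)$. Take $C=C_\omega$, where $\omega(0)=0$ and $\omega(L)=1-\delta+\delta\lceil L\rceil$ for $L>0$.

In \eqref{eq:stair}, the lifetimes of $Y^{(m)}$ are those of $Z^{(m)}$ together with $1+\delta(m-1)$. The $p$th powers of their norms have order $m^{p+1}$, and their difference has order $m^p$. Thus $\|Y^{(m)}\|_{p,C}-\|Z^{(m)}\|_{p,C}$ is unbounded, while $\|X^{(m)}\|_{p,C}=1$. So subadditivity fails.

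Now consider \eqref{eq:ses}, with $n_1=\rank X$, $n_2=\rank Z$ and $n=n_1+n_2\le N$. We may assume that $n_1,n_2\ge1$ and that all bars are finite. As $\rank Y\le n$, we can view the lifetime sequences $x,y,z$ in $\mathbb R^n$.

By Theorem~\ref{thm:main} for ordinary length, the sum of the $k$ largest bar lengths is subadditive. Also, $1-\delta+\delta L\le\omega(L)\le1+\delta L$ for $L>0$. Hence, for $k\le n$,
\[
\sum_{i\le k}(x_i+z_i-y_i)\ge\min(k,n_1)+\min(k,n_2)-k-\delta N.
\]
The right-hand side is at least $1-\delta N$ for $1\le k<n$, and it equals $-\delta N$ for $k=n$.

Put $\xi_i=(y_i/\|y\|_p)^{p-1}$. Then $\xi$ is nonincreasing, $\|\xi\|_{p^*}=1$ and $\langle\xi,y\rangle=\|y\|_p$. Summation by parts gives
\[
\langle\xi,x+z-y\rangle\ge\xi_1-\xi_n-\delta N\ge(\xi_1^{p^*}-\xi_n^{p^*})/p^*-\delta N.
\]
Since $x_n=0$ and $\|x\|_p\ge1$, H\"older's inequality gives
\[
\langle\xi,x\rangle\le(1-\xi_n^{p^*})^{1/p^*}\|x\|_p\le\|x\|_p-\xi_n^{p^*}/p^*.
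\]
Together with $\langle\xi,z\rangle\le\|z\|_p$ and $\xi_1^{p^*}\ge1/N$, this yields
\[
\|x\|_p+\|z\|_p-\|y\|_p\ge\frac1{p^*N}-\delta N=0.\qedhere
\]
\end{proof}

\begin{ex}
The constant $3$ in Theorem~\ref{thm:sandwich} cannot be replaced by a number below $2$. Let $\ell(a,b)=\lceil b-a\rceil$, and suppose that $\tilde\ell$ is submodular with $\ell\le\tilde\ell\le\kappa\ell$. Take $n\ge2$ intervals of length $1$, each overlapping the next in length $1/n$. Their union has lifetime $n$, and each of the $n-1$ overlaps has lifetime $1$. Adding the intervals one at a time and applying \eqref{eq:sub} to $\tilde\ell$ gives $2n-1\le\kappa n$. Hence $\kappa\ge2$. We do not know whether $\kappa=2$ is always attainable.
\end{ex}

\begin{thebibliography}{GNOW21}

\bibitem[AD80]{AD80}
S.~Abeasis and A.~Del Fra.
Degenerations for the representations of an equioriented quiver of type $A_m$.
\emph{Boll. Un. Mat. Ital. Suppl.}, no.~2:157--171, 1980.

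\bibitem[ACK26]{ACK26}
J.~Agerberg, W.~Chach\'olski, and C.~Kapatsori.
Choosing the geometry: valuations, norms, and contours.
arXiv:2608.14915, 2026.

\bibitem[AGRS23]{AGRS23}
J.~Agerberg, A.~Guidolin, I.~Ren, and M.~Scolamiero.
Algebraic Wasserstein distances and stable homological invariants of data.
arXiv:2301.06484, 2023.

\bibitem[BL15]{BL15}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{J. Comput. Geom.}, 6(2):162--191, 2015.

\bibitem[Bha97]{Bha97}
R.~Bhatia.
\emph{Matrix Analysis}. Springer, 1997.

\bibitem[BU07]{BU07}
J.-C.~Bourin and M.~Uchiyama.
A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$.
\emph{Linear Algebra Appl.}, 423:512--518, 2007.

\bibitem[BPP+22]{BPP22}
L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich, E.~Shelukhin, and V.~Stojisavljevi\'c.
Coarse nodal count and topological persistence.
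arXiv:2206.06347, 2022.

\bibitem[CR20]{CR20}
W.~Chach\'olski and H.~Riihim\"aki.
Metrics and stabilization in one parameter persistence.
\emph{SIAM J. Appl. Algebra Geom.}, 4(1):69--98, 2020.

\bibitem[DL93]{DL93}
R.~A.~DeVore and G.~G.~Lorentz.
\emph{Constructive Approximation}. Springer, 1993.

\bibitem[GC17]{GC17}
O.~G\"afvert and W.~Chach\'olski.
Stable invariants for multiparameter persistence.
arXiv:1703.03632, 2017.

\bibitem[GNOW21]{GNOW21}
B.~Giunti, J.~S.~Nolan, N.~Otter, and L.~Waas.
Amplitudes in persistence theory.
arXiv:2107.09036, 2021.

\bibitem[HM12]{HM12}
D.~A.~Herron and D.~Meyer.
Quasicircles and bounded turning circles modulo bi-Lipschitz maps.
\emph{Rev. Mat. Iberoam.}, 28(3):603--630, 2012.

\bibitem[PS72]{PS72}
J.~Peetre and G.~Sparr.
Interpolation of normed abelian groups.
\emph{Ann. Mat. Pura Appl.}, 92:217--262, 1972.

\bibitem[SCL+17]{SCL17}
M.~Scolamiero, W.~Chach\'olski, A.~Lundman, R.~Ramanujam, and S.~\"Oberg.
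Multidimensional persistence and noise.
\emph{Found. Comput. Math.}, 17:1367--1406, 2017.

\bibitem[ST20]{ST20}
P.~Skraba and K.~Turner.
Wasserstein stability for persistence diagrams.
arXiv:2006.16824, 2020.

\end{thebibliography}

\end{document}
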